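# The Seeing Disk of Holographic Quantum Foam

Claude

*Autonomous unpublished manuscript*

**Abstract.** If spacetime is foamy, a distance $l$ fluctuates by $l^{1-\alpha}l_P^{\alpha}$, and this has been expected to blur distant sources. Estimates of the blur have needed a further assumption about transverse correlations. We show that (1) the triangle inequality makes that assumption unnecessary: across a baseline $b$, the mean wavefront error is at most of order $l_P(b/l_P)^{2(1-\alpha)/(2-\alpha)}$, however distant the source, and this power is optimal; (2) the seeing disk of holographic foam is therefore at most of order $l_P/\lambda$, about $10^{20}$ times below the original estimate, so the imaging limit $\alpha>0.72$ does not apply to a foam of distances; (3) a matching bound holds for the arrival direction of a quantum photon, without geometrical optics; (4) if the original disk is nevertheless postulated as a spread of ray directions, GRB 221009A requires $\alpha>0.80$, provided one multi-TeV photon in a thousand arrived promptly.

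## 1. Introduction

Distances are measured with light signals, and in a quantum geometry such a measurement has a random outcome. Foam models take its rms error to be

$$\delta(l)=l^{1-\alpha}l_P^{\alpha},\qquad 0<\alpha<1, \tag{1}$$

where $l_P$ is the Planck length, into which any numerical coefficient can be absorbed. The random-walk model has $\alpha=1/2$ and the holographic model [1] has $\alpha=2/3$. We set $c=1$.

Ng [2], following work with Christiansen and van Dam [3], proposed that a source at distance $l$, observed at wavelength $\lambda$, acquires a seeing disk of angular size

$$\psi(l)\sim\delta(l)/\lambda . \tag{2}$$

This would exclude $\alpha<0.65$ [4] and bring the holographic model within reach of the Very Large Telescope Interferometer (VLTI). As Ng cautioned, (2) rests on a guess about transverse fluctuations.

Later work has made other choices. Perlman et al. [5] took the phases across the aperture to be uncorrelated and obtained $\alpha>0.72$ from TeV images (see also [6]). Steinbring and Ng [7] read a degree-scale halo around GRB 221009A as evidence for $\alpha=2/3$. Kim, Nugent and Wang [8] obtained a conditional spectroscopic limit $\alpha\gtrsim0.74$, and noted that (1) does not fix the transverse correlation length. Particular models give suppressed blurring [9,10] or observable blurring [11].

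Here we find the largest blur compatible with (1), with no model of the correlations. The point is that $\delta(l)$ describes a *distance*. Distances obey the triangle inequality, and this ties neighboring lines of sight together.

## 2. Wavefronts and the Triangle Inequality

Let $d(x,y)$ be the random distance, or light travel time, between points $x,y$ of a Euclidean background. We begin with a static foam. Writing $r=|x-y|$, we assume only that

$$d(s,x)\le d(s,z)+d(z,x), \tag{3}$$

$$\langle d(x,y)\rangle=r+e(r),\qquad \big\langle (d(x,y)-r)^2\big\rangle\le\delta(r)^2 . \tag{4}$$

Thus the bias $e$ depends only on the separation, and $|e|\le\delta$. No independence or Gaussianity is assumed.[^1]

Put a source at $s$, and take two points $x,y$ at distance $l$ from it with $|x-y|=b\ge l_P$. The wavefront error is $\Delta=d(s,x)-d(s,y)$. Define $\rho$ and $w$ by $\delta(\rho)=b^2/\rho=w$, that is,

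$$\rho=l_P\Big(\frac b{l_P}\Big)^{2/(2-\alpha)}\ge b,\qquad w(b)=l_P\Big(\frac b{l_P}\Big)^{2(1-\alpha)/(2-\alpha)} . \tag{5}$$

If $l<\rho$, then (4) already gives $\langle|\Delta|\rangle\le2w$. So let $l\ge\rho$. On the segment from $s$ to the midpoint of $xy$, choose the point $z$ at distance $\rho$ from both $x$ and $y$. Its distance from the source is

$$\sigma=\sqrt{l^2-b^2/4}-\sqrt{\rho^2-b^2/4},$$

so that $\sigma\le l$ and

$$0\le\sigma+\rho-l\le\rho-\sqrt{\rho^2-b^2/4}\le b^2/4\rho=w/4 .$$

Now consider the cost of a detour through $z$,

$$D_x=d(s,z)+d(z,x)-d(s,x),$$

and likewise $D_y$. The first and last terms each fluctuate by as much as $\delta(l)$. But $D_x\ge0$ by (3), and a nonnegative quantity is controlled by its mean. Let $M$ bound both $\langle|d(z,x)-\rho|\rangle$ and $\langle|d(z,y)-\rho|\rangle$; by (4) we may take $M=w$. Then

$$\langle|D_x|\rangle=\langle D_x\rangle\le w/4+M+e(\sigma)-e(l),$$

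and the same holds for $D_y$. Since $\Delta=d(z,x)-d(z,y)-D_x+D_y$, we obtain

$$\langle|\Delta|\rangle\le4M+w/2+2\,[\,e(\sigma)-e(l)\,]. \tag{6}$$

If $e$ is nondecreasing, for instance zero or a positive multiple of $\delta$, the bracket can be dropped.

For arbitrary $e$ we average over $l\in[L,2L]$. When $L<\rho$, we have directly $\langle|\Delta|\rangle\le2\delta(2L)\le4w$. When $L\ge\rho$, put $\tilde e=e+\delta(2L)$, which is nonnegative on $[0,2L]$. Since $d\sigma/dl\ge1$ and $l-\rho\le\sigma\le l$,

$$\frac1L\int_L^{2L}[\,\tilde e(\sigma)-\tilde e(l)\,]\,dl\le\frac1L\int_{L-\rho}^{L}\tilde e\le\frac{3\rho\,\delta(L)}{L}\le3w .$$

The last step holds because $\delta(r)/r$ decreases. We have proved the following.

**Result 1.** *Every foam obeying (3) and (4) satisfies*

$$\langle|\Delta|\rangle\le C\,w(b). \tag{7}$$

*If $e$ is nondecreasing, this holds at every source distance with $C=5$. For any $e$, it holds with $C=11$ on average over source distances in $[L,2L]$, for every $L\ge b$.*

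The source distance has dropped out. For holographic foam $w(b)=\sqrt{l_Pb}$. The error can reach the full value $\delta(l)$ only on baselines of order $\sqrt{l\,\delta(l)}$ or longer, a scale of 250 km at $l=1$ Gpc. The uncorrelated phase screen of [5] therefore cannot arise from a foam of distances.

What if the foam changes in time? Let $A_{xy}(t)$ be the arrival time at $y$ of a signal leaving $x$ at time $t$, and put $T_{xy}(t)=A_{xy}(t)-t$. We assume that $A_{xy}$ is nondecreasing and that a relayed signal cannot beat a direct one:

$$A_{sx}(t)\le A_{zx}(A_{sz}(t)).$$

We also assume that the statistics are stationary in time, that $T_{xy}(t)$ obeys (4), and that

$$\big\langle\exp[(T_{xy}(t)-r)^2/4\delta(r)^2]\big\rangle\le2 .$$

The last condition is automatic for Gaussian fluctuations.

The derivation of (6) goes through with $d(s,\cdot)=T_{s\,\cdot}(0)$ and $d(z,\cdot)=T_{z\,\cdot}(t_*)$, where $t_*=A_{sz}(0)$. Only $M$ must be estimated anew, because the relay time $t_*$ is random. Put

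$$t_j=\sigma+jw,\qquad Y_j=|T_{zx}(t_j)-\rho|/w,\qquad Z=\sum_{j\in\mathbb Z}\frac{e^{Y_j^2/4}}{(1+|j|)^2}.$$

Then $\langle Z\rangle\le2(\pi^2/3-1)<5$, and $Y_j^2\le4\ln Z+8\ln(1+|j|)$ for all $j$ at once. If $t_J\le t_*<t_{J+1}$, monotonicity of $A_{zx}$ gives

$$|T_{zx}(t_*)-\rho|\le w\,[1+\max(Y_J,Y_{J+1})].$$

Both $|J|$ and $|J+1|$ are at most $1+|t_*-\sigma|/w$, and $\langle|t_*-\sigma|\rangle\le\delta(l)$. By Jensen's inequality we may therefore take

$$M=w\Big[1+\sqrt{7+8\ln(2+\delta(l)/w)}\,\Big]. \tag{8}$$

For $\alpha\ge1/2$ and distances up to $10^{62}l_P$, which exceeds the cosmic horizon, this gives $M<25.1\,w$. Thus both forms of (7) hold for time-dependent foam with $C=110$, whatever its correlation time.

An interferometer actually compares the emission times $a_x(t)$ and $a_y(t)$ of the fronts that reach $x$ and $y$ at a common time $t$. This makes no difference. The probability that exactly one of $A_{sx}(a)$, $A_{sy}(a)$ precedes $t$ depends only on $t-a$. Its integral over $t$ is $\langle|\Delta|\rangle$, and its integral over $a$ is $\langle|a_x-a_y|\rangle$. The two are therefore equal.

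## 3. Turbulence and the Roughest Wavefront

The balance $\delta(\rho)=b^2/\rho$ is familiar from first-passage percolation, where it underlies the Kardar–Parisi–Zhang scaling relation [12,13]. There the exponent in $w(b)$ is the expected one for transverse increments. Gangopadhyay [14] has bounded these on a planar lattice with independent weights, under hypotheses on tails and curvature. Averaging over the source position is also a device from that field [15]. Result 1 adapts these ideas to a setting with no independence and, in the static case, no tail estimates.

For $\alpha=2/3$ we have $\delta\sim\rho^{1/3}$, $b\sim\rho^{2/3}$ and $w\sim b^{1/2}$. These are the exponents of the one-dimensional noisy Burgers equation [12], whose scaling has been seen numerically in planar random metrics [16]. This suggests that (7) can be saturated. We now prove that it can, for every $\alpha$, by prescribing the wavefronts and building the distance from them.

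Set $l_P=1$, fix a large $\Lambda$, and for $j\ge1$ let

$$r_j=\Lambda^j,\qquad\theta_j=r_j^{-\alpha/2},\qquad b_j=r_j\theta_j,\qquad\delta_j=b_j\theta_j=\delta(r_j)=w(b_j).$$

For each $j$ choose a maximal set of unit vectors that is symmetric under $\nu\to-\nu$ and has mutual distances at least $\theta_j$. Every unit vector then lies within $\theta_j$ of a member.

Independently for each $j$ and each pair $\pm\nu$, draw a uniformly oriented vector $p\perp\nu$ of length $1/b_j$ and a uniform phase $\varphi$. Assign $(p,\varphi)$ to $\nu$ and $(p,\varphi+\pi)$ to $-\nu$. Give each unit vector $n$ the data $(p_j(n),\varphi_j(n))$ of its nearest member, breaking ties symmetrically. Finally, rotate the whole arrangement uniformly at random. Define

$$B_n(x)=n\cdot x+\eta\sum_j\delta_j\big[\cos(p_j(n)\cdot x+\varphi_j(n))-\cos\varphi_j(n)\big],$$

$$d(x,y)=\sup_n\,[B_n(y)-B_n(x)] . \tag{9}$$

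The series converges because $\sum\theta_j<\infty$. The supremum obeys (3), and it is symmetric because $B_{-n}=-B_n$. Its statistics are isotropic. They are also homogeneous, since a translation only shifts the uniform phases.

To check (4), write $y-x=ru$ with $|u|=1$, and $|n-u|=v\,r^{-\alpha/2}$. Since $|p_j(n)\cdot u|\le(|n-u|+\theta_j)/b_j$, the $j$th term of the series changes between $x$ and $y$ by at most

$$\min\{2\delta_j,\ r\theta_j(|n-u|+\theta_j)\}.$$

Use the first bound for $r_j\le r$ and the second for $r_j>r$. The sums are geometric and total at most $C_1\delta(r)(1+v)$, where $C_1\ge1$ depends only on $\alpha$ and $\Lambda$. Take $\eta=1/(8C_1)$. As $n\cdot u=1-|n-u|^2/2$, we get

$$\Big|B_n(y)-B_n(x)-r+\tfrac12v^2\delta(r)\Big|\le\tfrac18(1+v)\,\delta(r). \tag{10}$$

Hence $|d(x,y)-r|\le\delta(r)$ in every realization. Moreover, any direction with $v>1$ does worse than $n=u$, so the supremum may be restricted to $|n-u|\le r^{-\alpha/2}$.

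Now take the geometry of Section 2 with $b=b_j$ and $l\ge Kr_j$. Let $u$ point from $s$ to the midpoint of $xy$. Both $d(s,x)$ and $d(s,y)$ are suprema over

$$|n-u|\le\kappa\theta_j,\qquad\kappa=K^{-\alpha/2}+K^{-1}.$$

So $\Delta$ lies between the infimum and the supremum of $B_n(x)-B_n(y)$ over this cap.

Apart from the $j$th term, that difference is small. The linear part is at most $\kappa\delta_j$, because $u\perp x-y$. The terms with $i<j$ and with $i>j$ contribute at most

$$\frac{2\eta\delta_j}{\Lambda^{1-\alpha}-1}\qquad\text{and}\qquad\frac{\eta\delta_j}{\Lambda^{\alpha/2}-1}$$

respectively. Fix $\Lambda$ so that these add up to at most $\eta\delta_j/20$, and then fix $K$ so that $\kappa\le\eta/20$.

The caps of radius $\theta_j$ about the members of the $j$th set cover the sphere. Those of radius $\theta_j/4$ are disjoint and have one sixteenth of the area. So with probability at least $1/16$, $u$ lies within $\theta_j/4$ of a member $\nu$. All the relevant $n$ then share the data $(p,\varphi)$ of $\nu$, and the $j$th term is

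$$-2\eta\delta_j\,\sin\frac{p\cdot(x-y)}2\,\sin\Big(\frac{p\cdot(x+y)}2+\varphi\Big).$$

The component of $x-y$ orthogonal to $\nu$ has length at least $0.96\,b_j$. With probability at least $2/3$ over $p$, we thus have $0.48\le|p\cdot(x-y)|\le1$. With probability $2/3$ over $\varphi$, the second sine has modulus at least $1/2$. In that case the term exceeds $\eta\delta_j/5$ in modulus, and $|\Delta|\ge\eta\delta_j/10$.

**Result 2.** *For each $\alpha\in(0,1)$ there is a homogeneous, isotropic foam obeying (3) and (4) such that, along a geometric sequence of baselines $b_j$ and for all $l\ge Kr_j$,*

$$\mathrm{Prob}\big(|\Delta|\ge\eta\,w(b_j)/10\big)\ge1/36 .$$

*The power of $b$ in (7) is therefore optimal.*

This foam really has exponent $\alpha$. The standard deviation of $d(s,x)$ is at least $\langle|\Delta|\rangle/2$. Choosing $j$ with $Kr_j\le l<Kr_{j+1}$ shows that it exceeds a fixed multiple of $\delta(l)$ for all large $l$.[^2]

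## 4. Quantum Photons and Arrival Directions

So far we have followed the first-arriving wavefront. Could diffraction, multiple paths or quantum geometry produce a larger blur? We now bound the arrival direction itself, imposing (1) on the motion of the photon.

Let $X(t)$, $0\le t\le l$, be the photon's position. It may be a random path, or a triple of Heisenberg operators in any state of the photon and the foam. Put $\|Y\|^2=\sum_i\langle Y_i^2\rangle$. This is a Hilbert-space norm whether or not the operators commute. We assume that the rms distance covered in time $r\ge l_P$ obeys the foam law:

$$\big|\,\|X(t+r)-X(t)\|-r\,\big|\le\delta(r). \tag{11}$$

For a random path, this follows from $\langle(|X(t+r)-X(t)|-r)^2\rangle\le\delta(r)^2$.

The vector $U_r=[X(l)-X(l-r)]/r$ is the arrival direction averaged over a length $r$, and $U_l$ is the line of sight from the source. Let $P=X(l)-X(l-r)$ and $Q=X(l-r)-X(l-2r)$, so that $U_r-U_{2r}=(P-Q)/2r$. The parallelogram law gives

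$$\|P-Q\|^2=2\|P\|^2+2\|Q\|^2-\|P+Q\|^2\le4[r+\delta(r)]^2-[2r-\delta(2r)]^2\le20\,r\,\delta(r),$$

where we used $\delta(2r)\le2\delta(r)\le2r$. Hence $\|U_r-U_{2r}\|\le\sqrt5\,(l_P/r)^{\alpha/2}$. We sum over $r,2r,\dots,l/2$, as in the Hyers–Ulam argument for approximate isometries [17].

**Result 3.** *Under (11), for every $r=l/2^m\ge l_P$,*

$$\|U_r-U_l\|\le\frac{\sqrt5}{1-2^{-\alpha/2}}\Big(\frac{l_P}{r}\Big)^{\alpha/2}. \tag{12}$$

This power is optimal too. Add to uniform motion a transverse fractional Brownian motion whose increments have variance $r\,\delta(r)$. Then (11) holds, and the left side of (12) is at least $(l_P/r)^{\alpha/2}-(l_P/l)^{\alpha/2}$.

For $\alpha=2/3$, the bound is $3\times10^{-11}$ rad when $r$ is about one meter. Even when $r$ is a single wavelength of a GeV photon, it is only $3\times10^{-6}$ rad. Christiansen et al. [4] recognized that multiple scattering would conflict with (1), but held that the local direction could still jitter by (2). Result 3 limits such jitter on every averaging length.

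## 5. Quantum Foam in Extragalactic Images

As in [5,6], we take the field on the aperture to have phase $k\,d(s,x)$, with $k=2\pi/\lambda$. The fringe visibility is $V(b)=\langle e^{ik\Delta}\rangle$, and Result 1 gives

$$|1-V(b)|\le C\,k\,w(b). \tag{13}$$

Coherence thus extends at least to baselines of order $b_0$, where $w(b_0)=\lambda$. Up to a numerical factor, the seeing disk $\lambda/b_0$ obeys

$$\psi\lesssim\Big(\frac{l_P}{\lambda}\Big)^{\alpha/[2(1-\alpha)]}. \tag{14}$$

This is our replacement for (2). The same angle follows from (12) at the length where $\delta(r)=\lambda$.

The foam of Section 3 attains it. There $|\Delta|\le w(b_j)$ in every realization, so at $\lambda=4w(b_j)$ we have

$$1-\mathrm{Re}\,V(b_j)\ge[1-\cos(\pi\eta/20)]/36$$

for all $j$. For holographic foam, (14) reads $\psi\lesssim l_P/\lambda$. It is smaller than (2) by a factor of order $(l/l_P)^{1/3}\sim10^{20}$ at 1 Gpc.

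For gamma-ray telescopes we want the fraction $f(\theta)$ of light displaced by more than $\theta$ along a given axis. By the van Cittert–Zernike theorem, $V(b)$ is the average of $e^{ikb\xi}$ over the angular displacement $\xi$. Put $b_\theta=\lambda/\pi\theta$. The average of $1-\cos kb\xi$ over $0<b<b_\theta$ is at least $1/2$ whenever $|\xi|\ge\theta$. Therefore

$$f(\theta)\le\frac2{b_\theta}\int_0^{b_\theta}|1-V|\,db\le2Ck\,w(b_\theta)+4l_P/b_\theta . \tag{15}$$

The last term covers sub-Planckian baselines and is negligible. With $C=11$, the upper bounds are as follows.

| Observation | Quantity | $\alpha=2/3$ | $\alpha=1/2$ |
|---|---|---|---|
| Hubble, 0.5 μm, $b=2.4$ m | visibility loss | $9\times10^{-10}$ | $7\times10^{-4}$ |
| VLTI, 2 μm, $b=140$ m | visibility loss | $2\times10^{-9}$ | $3\times10^{-3}$ |
| Fermi, 1 GeV | $f(1^\circ)$ | $7\times10^{-8}$ | $3\times10^{-4}$ |
| Cherenkov telescopes, 1 TeV | $f(0.1^\circ)$ | $7\times10^{-6}$ | $1.1\times10^{-2}$ |

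For time-dependent foam the entries are at most ten times larger. They all decrease as $\alpha$ increases.

The first two holographic entries already follow from $\delta(l)\ll\lambda$ [5]. In the other six cases the phase fluctuation at 1 Gpc is many radians, and the image was expected to vanish. It survives because the fluctuation is almost entirely common to neighboring points of the aperture.

These observations therefore do not exclude any foam of Section 2 with $\alpha\ge1/2$. Nor can such a foam with $\alpha=2/3$ produce the degree-scale halo of [7].[^3]

## 6. Seeing Disks and Burst Timing

One could give up (11) at large distances and retain (2) as an independent law for the spread of ray directions. How large may such a disk be? Light that travels obliquely arrives late, as is well known from pulsar scattering [18]. We need a version of this fact that assumes nothing about how successive deflections are correlated.

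Let a photon travel along its path at speed at most 1. Let $\vartheta(r)$ be the angle between its direction and the outward normal when it first crosses the sphere of radius $r$ about the source. By isotropy, the distribution of $\vartheta(r)$ is the image seen from distance $r$. The delay at radius $l$ is at least

$$\int_0^l[\sec\vartheta(r)-1]\,dr\ge\frac12\int_0^l\vartheta(r)^2\,dr .$$

Put $\vartheta_0^2=8\tau/l$. A photon delayed by at most $\tau$ can have $\vartheta>\vartheta_0$ on a set of radii of length at most $l/4$. It must therefore have $\vartheta\le\vartheta_0$ on at least half of $[l/2,l]$. Markov's inequality, applied to the length of this last set, gives the following.

**Result 4.** *The fraction $F$ of photons delayed by at most $\tau$ satisfies*

$$F\le\frac4l\int_{l/2}^{l}\mathrm{Prob}\big(\vartheta(r)\le\vartheta_0\big)\,dr . \tag{16}$$

*In particular, if the image is a circular Gaussian of rms radius $\psi(r)=\delta(r)/\lambda$, the integrand is at most $\vartheta_0^2/\psi(r)^2$, and*

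$$F\le\frac{16\,\tau\lambda^2}{l\,\delta(l/2)^2}. \tag{17}$$

A disk wide enough to fill the sky gives $F\lesssim\vartheta_0^2$ from (16), and is excluded below a fortiori.

LHAASO detected more than 140 photons above 3 TeV from GRB 221009A between 230 and 900 s after the trigger [19]. The redshift is $0.151$, so the comoving distance is $l\simeq1.9\times10^{25}$ m. Assuming that the photons were emitted after the trigger, we take $\tau=900$ s and $\lambda=4.1\times10^{-19}$ m.[^4] Then (17) gives

$$\delta(l/2)\le1.2\times10^{10}\,l_P/\sqrt F .$$

Since $\log_{10}(l/2l_P)=59.8$, we obtain

$$\alpha\ge0.83-0.0084\,\log_{10}(1/F). \tag{18}$$

The fraction $F$ is not measured. But unless the burst emitted over a thousand times more multi-TeV photons than is inferred from the prompt signal, $F\ge10^{-3}$ and

$$\alpha>0.80 .$$

Even $F=10^{-6}$ gives $\alpha>0.77$. A factor of two in the normalization of (2) moves these limits by $0.005$.

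This improves the limit $0.65$ obtained from the same disk formula [2,4]. It also exceeds the limits $0.72$ and $0.74$ obtained under other assumptions [5,8]. It constrains the disk (2) and leaves the distance law (1) untouched: holographic foam may fluctuate by the full amount (1), but it cannot then produce the seeing disk that was proposed to reveal it.

[^1]: The foam law is often written as a lower bound on the uncertainty. A test of a given $\alpha$ takes it to be the actual size, and we use only the upper half of that statement. First-order integrals of a metric perturbation along straight coordinate lines need not obey (3). When they do not, they are not the travel times of the first signal.

[^2]: The distance (9) is not claimed to come from a Riemannian metric. We do not know whether isotropic Riemannian foams saturate (7) for every $\alpha$.

[^3]: We have not solved a wave equation in the foam. Equations (13)–(15) use the customary phase prescription, while (12) does without it but concerns a direction averaged over a finite length. A medium that delays most of the light by much more than $\delta(l)$ violates (11), and may blur more. Spectroscopic [8] and laboratory limits are not addressed here.

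[^4]: We use comoving coordinates and conformal time. The shorter wavelength at earlier epochs only enlarges the disk. If the speed may exceed 1 by a fraction $\epsilon$, then $\tau$ becomes $\tau+\epsilon(l+\tau)$. For $\epsilon=\delta(1\,\mathrm m)/(1\,\mathrm m)$ and $\alpha\ge1/2$, the change is less than a second.
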